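\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Why are Baire class one functions recoverable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}[1][Proof.]{\noindent\textbf{#1}\ }{\hfill$\square$\bigskip}

\begin{document}

\maketitle

\noindent{\footnotesize\textbf{Abstract.} D. Lecomte proved that a function between separable metrizable spaces is Baire class one exactly when a certain algorithm recovers it from its values on a suitable dense sequence. We give a simpler proof. The function is replaced by one bounded lower semicontinuous function, and the dense sequence is obtained by induction on the values of the latter. The same argument gives, on any Polish space, a compatible complete metric for which all Baire class one functions are first return recoverable.}

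\section{Introduction.}

This note returns to the main theorem of [Le]. Throughout, $X\neq\emptyset$ and $Y$ are separable metrizable spaces, with compatible metrics $d_X$ and $d_Y$. A function $f:X\to Y$ is \emph{Baire class one} when preimages of open sets are $F_\sigma$, or equivalently when preimages of closed sets are $G_\delta$. The problem is to choose a dense sequence $D=(x_p)_{p\in\omega}$ so that each value $f(x)$ can be computed as a limit of values of $f$ on $D$, by a rule that does not depend on $f$. The following two definitions, from [Le], describe the rule.

\begin{defi}
A basis $(W_m)_{m\in\omega}$ of $X$ is \emph{good} if, whenever $U$ is open and $x\in U$, only finitely many $m$ satisfy $x\in W_m\not\subseteq U$.
\end{defi}

To get an example, take a totally bounded compatible metric and list, for each $r$, finitely many open balls of radius $2^{-r}$ covering $X$. We fix an arbitrary good basis.

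\begin{defi}
The \emph{path} to $x\in X$ based on $D$ is the following sequence $(s_n)=(s_n[x,D])$. It starts at $s_0:=x_0$. If $s_n=x$, then $s_{n+1}:=x$. Otherwise $s_{n+1}:=x_p$, where $p$ is least such that, for some $m$,
$$\{x,x_p\}\subseteq W_m\subseteq X\setminus\{s_0,\dots,s_n\}.$$
We call $f$ \emph{recoverable} if there is a dense sequence $D$ such that $f(s_n[x,D])\to f(x)$ for all $x\in X$.
\end{defi}

Section 2 contains a complete proof of Theorem 4 of [Le], which reads as follows.\bigskip

\noindent\textbf{Theorem 3} \emph{For any good basis of $X$, the recoverable functions from $X$ to $Y$ are exactly the Baire class one functions.}\bigskip

Results of this kind began with a rule defined by a metric, called first return. U. B. Darji, M. J. Evans and R. J. O'Malley [DEO] treated the unit interval, and Darji and Evans [DE] treated compact metric spaces. C. Freiling and R. W. Vallin [FV] recovered countably many functions at once. V. Kiss [Ki] later handled zero-dimensional Polish spaces, suitably metrized, by means of a game and transfinite derivatives.

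The only earlier proof of Theorem 3 that we know is Lecomte's, which he models on [FV]. It starts from countably many closed sets $F_i$ associated with $f$, and from dense subsets of all their finite intersections. Its $i$-th stage makes $2^i$ successive enlargements of a finite set, one for each intersection, and then sorts the new points lexicographically by their membership in the $F_j$. The result is verified by a minimal counterexample argument.

We keep the sets $F_i$, and the idea of listing finitely many better points ahead of a given one. But we add up the $F_i$ into a single lower semicontinuous function $h$, and ``better'' then just means that $h$ is smaller by $\varepsilon$. This removes the intersections, the lexicographic order, the sorting and the minimal counterexample. What remains is the short induction in Lemma 6. The series defining $h$ is a variant of the characteristic function of a sequence of sets [Sz], and the way we pass from a sum of semicontinuous functions to one summand is a standard device, familiar from renorming theory. Lemma 4 isolates facts about paths that are essentially in [Le]. The easier implication uses, as in [DE] and [Le], the fact that passing through a given point is an open condition on the target of the path.

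Section 3 is not needed for Theorem 3. There we apply the same induction to the first return rule, and answer a question recorded in [Ki].

\section{Recovery along paths.}

\begin{thm}
For any good basis of $X$, the recoverable functions from $X$ to $Y$ are exactly the Baire class one functions.
\end{thm}

Adding $X$ to the basis keeps it good and changes no path, because $X$ contains $s_0$. So we assume that $W_0=X$. Given $D$, we write $a_m$ for the first term of $D$ in $W_m$, when $W_m\neq\emptyset$.

\begin{lem}
Let $(s_n)$ be the path to $x$ based on a dense sequence $D$.\smallskip

\noindent(a) The $s_n$ are eventually equal to $x$ or pairwise distinct, and $s_n\to x$.\smallskip

\noindent(b) $\{s_n : n\in\omega\}=\{a_m : x\in W_m\}$.
\end{lem}

\begin{pf}
When $s_n\neq x$, choose $m(n)$ such that $W_{m(n)}$ contains $x$ and $s_{n+1}$ but none of $s_0,\dots,s_n$.

(a) Suppose that the path never reaches $x$. For $n<n'$ we have $s_{n+1}\in W_{m(n)}\setminus W_{m(n')}$, so the $m(n)$ are pairwise distinct, as are the $s_n$. Since the basis is good, any neighborhood of $x$ contains $W_{m(n)}$, and hence $s_{n+1}$, for large $n$.

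(b) We have $s_0=a_0$, and $s_{n+1}=a_{m(n)}$ when $s_n\neq x$, by the minimality in Definition 2. Conversely, let $x\in W_m$. By (a) there is a least $n$ with $s_n\in W_m$. If $n=0$, then $s_n=x_0=a_m$. Otherwise $W_m$ contains $x$ and avoids $s_0,\dots,s_{n-1}$, so $a_m$ is a candidate for $s_n$. Thus $s_n$ is a point of $W_m$ that occurs in $D$ no later than $a_m$, and $s_n=a_m$.
\end{pf}

The next lemma reduces the problem to a semicontinuous function.

\begin{lem}
If $f$ is Baire class one, there is a lower semicontinuous $h:X\to[0,2]$ such that $f(z_n)\to f(x)$ whenever $z_n\to x$ and $\limsup_n h(z_n)\leq h(x)$.
\end{lem}

\begin{pf}
As $Y$ has a countable basis, there are closed sets $F_i$ $(i\in\omega)$ such that the preimage of any open set is a union of some of them. Put
$$h:=\sum_{i\in\omega}2^{-i}\,\mathbf 1_{X\setminus F_i}.$$
A sum of nonnegative lower semicontinuous functions is lower semicontinuous. This applies to $h$, and to the function $h_i$ obtained by omitting the $i$-th summand.

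Let $z_n$ and $x$ be as in the statement, and let $V$ be an open neighborhood of $f(x)$. Choose $i$ with $x\in F_i\subseteq f^{-1}(V)$. Then
$$\limsup_n\,2^{-i}\,\mathbf 1_{X\setminus F_i}(z_n)\leq\limsup_n h(z_n)-\liminf_n h_i(z_n)\leq h(x)-h_i(x)=0.$$
So for large $n$ we have $z_n\in F_i$, and therefore $f(z_n)\in V$.
\end{pf}

Let $h:X\to[0,2]$ be lower semicontinuous and $\varepsilon>0$. Call a finite sequence $B$ of points of $X$ an \emph{$\varepsilon$-block} if, for every $W_m$ that $B$ meets, the first term $z$ of $B$ in $W_m$ satisfies
$$h(z)<h(x)+\varepsilon\quad\mbox{for all }x\in W_m.$$
A concatenation of finitely many $\varepsilon$-blocks is an $\varepsilon$-block, since its first term in $W_m$ is the first term in $W_m$ of one of the pieces.

\begin{lem}
Every point $y\in X$ occurs in some $\varepsilon$-block.
\end{lem}

\begin{pf}
We prove this for all $y$ with $h(y)<j\varepsilon$, by induction on $j$. There is nothing to prove for $j=0$. Let $h(y)<(j+1)\varepsilon$, and put
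$$L:=\{x\in X : h(x)\leq h(y)-\varepsilon\}.$$
Each point of $L$ occurs in an $\varepsilon$-block, by the induction hypothesis. As $L$ is closed and $y\notin L$, only finitely many $W_m$ contain $y$ and meet $L$. For each of them choose an $\varepsilon$-block containing a point of $W_m\cap L$, and let $B$ be the (possibly empty) concatenation of these blocks.

Then $B$ followed by $y$ is an $\varepsilon$-block. Indeed, we only have to consider a set $W_m$ that contains $y$ and no term of $B$. Such a set misses $L$, which means that $h(y)<h(x)+\varepsilon$ for all $x\in W_m$.
\end{pf}

\begin{pf}[Proof of Theorem 3.]
Suppose that $D$ recovers $f$, and let $F\subseteq Y$ be closed and nonempty. The set
$$G:=\bigcap_{k\in\omega}\ \bigcup_{W_m\neq\emptyset}\big\{x\in W_m : d_X(x,a_m)+d_Y(f(a_m),F)<2^{-k}\big\}$$
is $G_\delta$. By Lemma 4(b), $x\in G$ exactly when the numbers
$$t_n:=d_X(x,s_n[x,D])+d_Y(f(s_n[x,D]),F)$$
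have infimum $0$. These numbers tend to $d_Y(f(x),F)$. If $f(x)\in F$, their infimum is therefore $0$. If $f(x)\notin F$, they are all positive and have a positive limit, so their infimum is positive. Hence $f^{-1}(F)=G$, and $f$ is Baire class one.\medskip

Conversely, suppose that $f$ is Baire class one, and take $h$ from Lemma 5. Let $(y_k)$ be dense in $X$. By Lemma 6 there is a $2^{-k}$-block $B_k$ containing $y_k$. Let $D$ be the concatenation $B_0B_1B_2\cdots$, which is a dense sequence.

Fix $x$, with path $(s_n)$. If $s_n=x$ eventually, then $f(s_n)\to f(x)$. Otherwise the $s_n$ are pairwise distinct. So, given $k$, for large $n$ the point $s_n$ occurs in none of $B_0,\dots,B_{k-1}$. By Lemma 4(b), $s_n$ is the first term of $D$ in some $W_m$ containing $x$. It is then the first term in $W_m$ of some $B_j$ with $j\geq k$, so $h(s_n)<h(x)+2^{-k}$. Thus $\limsup_n h(s_n)\leq h(x)$. Since $s_n\to x$, Lemma 5 gives $f(s_n)\to f(x)$.
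\end{pf}

\noindent\textbf{Remark.} The sequence $D$ depends on $f$ only through the sets $F_i$. Pooling these sets for countably many functions gives one sequence that recovers them all, as in [FV] and Corollary 21 of [Le].

\section{The same argument for first return recovery.}

We now write $d$ for $d_X$, and turn to the rule of [DE].

\begin{defi}
A term of a finite or infinite sequence is a \emph{record} for $x$ if it is strictly closer to $x$ than all earlier terms. The \emph{route} to $x$ based on $D$ lists the records of $D$ for $x$ in order, and stays at $x$ if it reaches $x$. We call $f$ \emph{first return recoverable} if, for some dense sequence $D$ and every $x$, the values of $f$ along the route to $x$ tend to $f(x)$.
\end{defi}

By density, the route to $x$ tends to $x$. Some hypothesis on $d$ is needed to recover all Baire class one functions in this way: see Theorem 12 of [Le], and [DS] for a characterization among Polish ultrametric spaces. Cases (a) and (b) below are stated without proof in Theorem 8 of [Le], and (a) includes the compact case of [DE].

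\begin{thm}
Suppose that the separable metric space $(X,d)$ is one of the following:\smallskip

\noindent(a) a countable union of totally bounded subspaces;\smallskip

\noindent(b) an ultrametric space in which every strictly decreasing sequence of distances tends to $0$;\smallskip

\noindent(c) a subspace of $\mathbb R^\omega$ with the metric $d=\sup_i d_i$, where $d_i(u,v):=2^{-i}\min(1,|u_i-v_i|)$.\smallskip

\noindent Then $f$ is first return recoverable if and only if it is Baire class one.
\end{thm}

\begin{pf}
The set $R_p$ of points for which the $p$-th term of $D$ is a record is open. So the first half of the proof of Theorem 3 applies, with $R_p,x_p$ in place of $W_m,a_m$. This proves the ``only if'' part.

For the converse, write $X$ as an increasing union of sets $K_k$, with $K_k$ totally bounded in case (a), and $K_k=X$ in the other cases. The following property replaces the goodness of the basis.

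\begin{quote}
$(*)$ If $y\in X$, $\emptyset\neq L\subseteq K_k$ and $\delta:=d(y,L)>0$, then there is a finite $N\subseteq L$ such that each $x\in L$ satisfies $d(x,z)\leq d(x,y)$ for some $z\in N$.
\end{quote}

In case (a), take a finite $\delta$-net of $L$. In case (b), the distance $\delta$ is attained at some $z\in L$. Then $N=\{z\}$ works, since $d(x,z)\leq\max(d(x,y),\delta)=d(x,y)$ for $x\in L$.

In case (c), let $\pi(x)_i$ be the point of $[y_i-2,y_i+2]$ nearest to $x_i$ (here subscripts denote coordinates). As $\pi$ takes values in a compact set, there is a finite $N\subseteq L$ such that each $x\in L$ satisfies $d(\pi(x),\pi(z))\leq\delta$ for some $z\in N$. Fix such $x$ and $z$. If $|x_i-y_i|\geq1$, then $d_i(x,z)\leq2^{-i}=d_i(x,y)$. If $|x_i-y_i|<1$, then $d_i(x,z)=d_i(\pi(x),\pi(z))\leq\delta$, because either $\pi$ moves neither $x_i$ nor $z_i$, or both sides of the equality are $2^{-i}$. Hence $d(x,z)\leq d(x,y)$, which proves $(*)$.

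Now let $f$ be Baire class one, and take $h$ from Lemma 5. Call a finite sequence \emph{$k$-admissible} if $h(z)<h(x)+2^{-k}$ whenever $x\in K_k$ and $z$ is a record of the sequence for $x$. Concatenation preserves this property.

Every $y$ occurs in a $k$-admissible sequence, by the induction of Lemma 6. Indeed, let $L:=\{x\in K_k : h(x)\leq h(y)-2^{-k}\}$. If $L$ is empty, the one-term sequence $y$ will do. Otherwise $d(y,L)>0$ by semicontinuity, and we take $N$ from $(*)$. Concatenate $k$-admissible sequences through the points of $N$, and append $y$. The last term is a record for no point of $L$, so the result is $k$-admissible.

Finally, let $D:=B_0B_1\cdots$, where $B_k$ is $k$-admissible and contains the $k$-th term of a fixed dense sequence. Let $(z_n)$ be the route to $x$. If it reaches $x$, we are done. Otherwise $z_n$ is a record for $x$ in some $B_{k(n)}$, with $k(n)\to\infty$. For large $n$ we have $x\in K_{k(n)}$, so $h(z_n)<h(x)+2^{-k(n)}$. Lemma 5 gives $f(z_n)\to f(x)$.
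\end{pf}

Kiss [Ki] proves the next statement for zero-dimensional spaces and mentions the general case as open. We know of no earlier solution.

\begin{cor}
Every nonempty Polish space $X$ has a compatible complete metric for which the first return recoverable functions from $X$ to any separable metrizable space are exactly the Baire class one functions.
\end{cor}

\begin{pf}
Every Polish space is homeomorphic to a closed subspace of $\mathbb R^\omega$ (Theorem 4.17 in [Ke]). The metric of Theorem 8(c) induces the product topology, and is complete on such a subspace.
\end{pf}

\section{References.}

\noindent[DE]\ \ U. B. Darji and M. J. Evans, \emph{Recovering Baire 1 functions}, Mathematika 42 (1995), 43--48

\noindent[DEO]\ \ U. B. Darji, M. J. Evans and R. J. O'Malley, \emph{A first return characterization for Baire one functions}, Real Anal. Exchange 19 (1993/94), 510--515

\noindent[DS]\ \ J. Duncan and S. Solecki, \emph{Recovering Baire one functions on ultrametric spaces}, J. Math. Anal. Appl. 353 (2009)

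\noindent[FV]\ \ C. Freiling and R. W. Vallin, \emph{Simultaneous recovery of Baire one functions}, Real Anal. Exchange 22 (1996/97), 346--349

\noindent[Ke]\ \ A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent[Ki]\ \ V. Kiss, \emph{A game characterizing Baire class 1 functions}, arXiv:1704.08096

\noindent[Le]\ \ D. Lecomte, \emph{How can we recover Baire class one functions?}, Mathematika 50 (2003), 171--198; arXiv:0710.0155

\noindent[Sz]\ \ E. Szpilrajn (Marczewski), \emph{The characteristic function of a sequence of sets and some of its applications}, Fund. Math. 31 (1938), 207--223

\end{document}
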